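\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\Xzero}{\mathcal X_0}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sumD}{\sum_{\mathrm{diodes}}}
\newcommand{\sumR}{\sum_{\mathrm{resistors}}}

\title{Solving Hypergraph Laplacian Systems to Any Precision\\ in Nearly-Linear Time}
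\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a hypergraph with incidence size $P$ and $L$-bit weights and demands, we solve the Poisson problem for the cut-based Laplacian to relative error $\eps$ in $\tO(P(L+\log(1/\eps)))$ expected bit operations, with a dual certificate. Neither $L$ nor $\eps$ is restricted. The previous bound, due to Yoshida, was $P^{1+o(1)}$ for polynomially bounded data and quasipolynomial accuracy. Our algorithm is a deterministic reduction to $O(\log(P/\eps))$ min-cost flows with polynomially bounded data, combined with Wice's recent nearly-linear-time flow algorithm. It also yields an exact rational solution on $n$ vertices in $\tO(PnL)$ expected bit operations, and its primal guarantee extends to directed hypergraphs. Two converse reductions delimit the result. Min-cost flow reduces to one Poisson problem of rank three. Moreover, admitting any submodular hyperedge whose energy is not expressible by directed hyperedges makes the problem as hard as general linear programming.
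\end{abstract}

\tableofcontents

\section{Introduction}

A Laplacian system on a graph with $m$ edges can be solved to relative error $\eps$ in $\tO(m\log(1/\eps))$ arithmetic operations, whatever the edge weights are \cite{ST}. The overhead is polylogarithmic, every further digit costs the same, and conditioning plays no role. Ameranis, Chen, DePavia, Orecchia, and Tani \cite{ACDOT} asked whether hypergraph Laplacians, which are nonlinear, have a comparable solver.

We consider the cut-based Laplacian of \cite{Hein,CLTZ}. Fujii, Soma, and Yoshida \cite{FSY} solved its Poisson problem in polynomial time. The fastest previous algorithm that we know of is due to Yoshida \cite{Y26}. It takes randomized time $P^{1+o(1)}$ for incidence size $P$, needs polynomially bounded weights and demands, and reaches additive error $\exp(-\log^C P)$ for a fixed constant $C$. We reduce the overhead to polylogarithmic and remove both restrictions. We also determine for which other submodular hyperedges such a solver can be expected.

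\subsection{Problem setting}

Let $H=(V,E,w)$ be a connected hypergraph, and put $n=|V|$ and $P=\sum_{e\in E}|e|$. Its energy and Laplacian are
\[
\mathcal E_H(x)=\frac12\sum_{e\in E}w_eR_e(x)^2,\qquad L_H=\partial\mathcal E_H,\qquad\text{where } R_e(x)=\max_{v\in e}x_v-\min_{v\in e}x_v .
\]
Given a demand $s\neq0$ with $\one^\top s=0$, the Poisson problem $s\in L_H(x)$ amounts to minimizing
\[
\cP(x)=\mathcal E_H(x)-\ip{s}{x}.
\]
We write $\OPT$ for the minimum, which is negative. Constant shifts do not change $\cP$. As in \cite{Y26}, we normalize outputs to lie in $\Xzero=\{x:\ip{Dx}{\one}=0\}$, where $D$ is the diagonal matrix of the degrees $d_v=\sum_{e\ni v}w_e$.

A \emph{dual certificate} is a family $\eta=(\eta_e)_{e\in E}$ of vectors in $\R^V$ such that $\eta_e$ is supported on $e$, $\one^\top\eta_e=0$, and $\sum_e\eta_e=s$. Its value is
\[
\cD(\eta)=\sum_{e\in E}\frac{\|\eta_e\|_1^2}{8w_e}.
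\]
The least value $\cD^\star$ is attained and equals $-\OPT$ \cite[Section~3]{Y26}. We say that $x$ has \emph{relative error} $\eps$ if $\cP(x)\le\OPT+\eps|\OPT|$. For graphs this is the usual bound $\|x-x^\star\|_{L_H}^2\le\eps\|x^\star\|_{L_H}^2$.

The weights are integers in $[1,2^L]$ and the demands are integers in $[-2^L,2^L]$, where $L\ge1$ is arbitrary. Scaling brings the dyadic inputs of \cite{Y26} into this form with $L=\log^{O(1)}P$.

\subsection{Our results}

\begin{theorem}[Informal main theorem]\label{thm:intro-main}
For every $\eps\in(0,1)$, a Las Vegas algorithm computes a rational $x\in\Xzero$ and a dyadic dual certificate $\eta$ with
\[
0\le\cP(x)+\cD(\eta)\le\eps|\OPT|
\]
in $\tO(P(L+\log(1/\eps)))$ expected bit operations. A deterministic algorithm does the same with an extra factor $P^{o(1)}$.
\end{theorem}

The formal version is Theorem~\ref{thm:main}. Up to polylogarithmic factors, the bound is the cost of reading $P$ numbers of $L$ bits and writing $P$ numbers to $\log(1/\eps)$ digits. In the setting of \cite{Y26} it is $P\log^{O(1)}P$. This answers the question of \cite{ACDOT} for the cut-based Laplacian.

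What we prove is a deterministic reduction to $O(\log(P/\eps))$ linear min-cost flows, each with $O(P\log P)$ arcs and data bounded by $P^{O(1)}$. These bounds do not depend on the weights or demands. The nearly-linear running time then follows from a recent preprint of Wice \cite{Wice}, and the deterministic one from van den Brand et al.\ \cite{vdB}.

Since the bit complexity is nearly linear in the precision, we can afford enough digits to solve the problem exactly.

\begin{theorem}[Informal exact theorem]\label{thm:intro-exact}
An exact minimizer and an optimal dual certificate can be computed in $\tO(PnL)$ expected bit operations.
\end{theorem}

This is Theorem~\ref{thm:exact}. For $P=O(n)$ it nearly matches the worst-case length of the answer (Remark~\ref{rem:output}). The exact method obtained from \cite{FSY,Vegh} uses $O(M^4\log M)$ arithmetic operations, where $M=\sum_e|e|(|e|-1)$. That method is strongly polynomial, and ours is not.

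The primal guarantee of Theorem~\ref{thm:intro-main} also holds for directed hypergraphs (Theorem~\ref{thm:directed}). Our last result shows that both the flow subroutine and the class of hyperedges are forced.

\begin{theorem}[Informal converse theorem]\label{thm:intro-converse}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Exact min-cost flow reduces deterministically, in nearly linear time, to one Poisson problem whose hyperedges have at most three vertices.
\item Fix any submodular cut function. Either its energy is a sum of energies of directed hyperedges, or allowing it alongside directed hyperedges makes the Poisson problem at inverse-polynomial error as hard as sparse linear programming.
\end{enumerate}
\end{theorem}

These are Theorems~\ref{thm:mcf} and~\ref{thm:dichotomy}. We do not obtain a deterministic nearly-linear-time solver. By (i) and our reduction, for polynomially bounded data and inverse-polynomial error, one exists if and only if one exists for min-cost flow. Part (ii) concerns high accuracy only, and says nothing about constant $\eps$.

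\subsection{Technical overview}

The algorithm of \cite{Y26} calls the convex-flow solver of \cite{CKLPPS}, and this call is the source of the three limitations above. Replacing its linear min-cost-flow call by a faster one therefore does not help. We keep the lifted graph of \cite{Y26} and replace the rest.

\paragraph{Step 1: every arc gets one scale.}
We read the lifted graph as an electrical network with a resistor for each hyperedge and two ideal diodes for each incidence. At an optimum a diode may have zero flow and zero voltage, and then nothing tells us at which magnitude it matters. We therefore stay near the central path, where the product of the two is about $\tau$. Every arc then has a natural unit of flow. In these units, dividing $\tau$ by $\Theta(P)$ is a separable convex flow problem with polynomially conditioned costs. A maximum spanning tree supplies a start with $\tau\le P^{O(1)}|\OPT|$.

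\paragraph{Step 2: all scales fit in one small flow instance.}
The units of different arcs may be exponentially far apart. For each scale we contract the much larger arcs and delete the much smaller ones, so that each arc survives in three minors. We replace its cost by $O(\log P)$ linear pieces. One min-cost flow on the disjoint union of the rescaled minors then removes a constant fraction of the error. The proof sorts the cycles of the optimal correction by their amounts.

\paragraph{Step 3: only leading bits matter.}
Doing $k$ steps at full precision would cost time quadratic in $k$. However, the next $k$ steps depend only on $O(k\log P)$ leading bits of each normalized quantity. We recurse on $k/2$ steps twice, as in fast algorithms for greatest common divisors. Corrections are stored in spanning-tree coordinates, so rounding them never violates flow conservation.

\subsection{Related work}

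\paragraph{Hypergraph Laplacians.}
The dual problem, the lifted graph, and the ground-vertex reduction are taken from \cite{Y26}. Submodular Laplacians are studied in \cite{Y19,FSY}. The algorithm of \cite{ACDOT} handles general hyperedge norms, in time polynomial in $1/\eps$ and in the inverse spectral gap.

\paragraph{Convex flows.}
The deterministic algorithm of \cite{vdB} extends to convex costs at quasipolynomial accuracy, so determinism alone is not our contribution. Solving convex flows through piecewise-linear ones \cite{HS}, analysing them by cycle decompositions \cite{KM}, and iterative refinement \cite{AKPS} are established techniques. Chen, Peng, and Wang \cite{CPW} combine refinement with logarithmically many pieces in their algorithm for flow diffusion. Grouping edges by weight and contracting the heavy ones is used, for example, in \cite{AKPW}. The proximity bound of Lemma~\ref{lem:prox} is a standard property of central paths \cite{VY}, on which the long steps of \cite{Wice} also rest. Extending a barrier quadratically appears in \cite{LS}.

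\paragraph{Bit complexity.}
Step 3 imitates Sch\"onhage's recursion \cite{Sch}. Exact solutions of linear systems are recovered from numerical refinement in \cite{Wan}.

\paragraph{Hardness of structured problems.}
Encoding general systems by additions and averages is due to Itai \cite{Itai}, and was developed in \cite{KZ,DKPZ,DKZ}. Theorem~\ref{thm:dichotomy} adds a gadget that realizes averages by a submodular hyperedge, and a classification of the hyperedges for which the gadget is unavailable.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:network}, \ref{sec:scales}, and~\ref{sec:path} correspond to Steps 1, 2, and 3. Section~\ref{sec:solvers} derives the solvers, and Section~\ref{sec:converse} proves the converse reductions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model of computation.}
We count bit operations on a random-access machine. Products, quotients, square roots, greatest common divisors, and rational reconstruction for $p$-bit numbers cost $\tO(p)$ \cite{vzGG}. The notation $\tO$ hides factors polylogarithmic in the instance size, in the bit lengths, and in $\log(1/\eps)$. A dyadic number has $p$ bits if it has at most $p$ binary digits on each side of the point. Products and quotients of vectors are coordinatewise, and $s(X)=\sum_{v\in X}s_v$.

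\paragraph{Flows and tensions.}
Let $G=(N,A)$ be a weakly connected directed graph with $m\ge2$ arcs. Its incidence matrix $A_G$ measures inflow minus outflow. A \emph{circulation} is a vector in $\ker A_G$. A \emph{tension} is a vector $\theta=A_G^\top\pi$, so $\theta_{(u,v)}=\pi_v-\pi_u$. These two spaces are orthogonal complements. Every circulation is a sum of at most $m$ flows around cycles of the underlying graph, each agreeing with it in sign on the arcs that it uses \cite{Schrijver}.

\paragraph{Min-cost flow.}
A \emph{small call} computes an integral optimum of a min-cost-flow instance that has $O(m\log m)$ nodes and arcs, and integer capacities, costs, and demands of magnitude $m^{O(1)}$. For a hypergraph we will have $m=\Theta(P)$.

\begin{theorem}[{\cite[Theorem~2.1]{Wice}, \cite[Theorem~1.1]{vdB}}]\label{thm:oracle}
Consider a min-cost-flow instance with $m$ nodes and arcs and integer data of magnitude at most $W\ge2$. An integral optimum can be found by a Las Vegas algorithm in expected time $m\log^{O(1)}(m+W)$, and deterministically in time $m^{1+o(1)}\log^2W$.
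\end{theorem}

A small call thus costs $\tO(m)$ in expectation, or $m^{1+o(1)}$ deterministically. Everything else in our algorithms is deterministic.

\section{From Hyperedges to Resistors and Diodes}\label{sec:network}

We first describe the networks of Step 1. We then attach one to $H$ and find a starting point in it.

\subsection{Networks and centered states}

A \emph{network} is a graph $G$ as above with a demand $b\in\R^N$. Each arc is either a \emph{diode} with a cost $c_a$ or a \emph{resistor} with a conductance $w_a>0$. A \emph{state} is a pair $S=(f,\pi)$ with $A_Gf=b$, where $\pi$ is taken up to a constant. With $\theta=A_G^\top\pi$, put
\[
\sigma_a=c_a-\theta_a\quad\text{on diodes},\qquad \rho_a=f_a-w_a\theta_a\quad\text{on resistors}.
\]
The state is \emph{feasible} if $f_a,\sigma_a\ge0$ on all diodes. Define
\begin{gather*}
\Phi(\pi)=\sumR\frac{w_a\theta_a^2}{2}-\ip{b}{\pi},\qquad
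\Psi(f)=\sumD c_af_a+\sumR\frac{f_a^2}{2w_a},\\
\gap(S)=\sumD f_a\sigma_a+\sumR\frac{\rho_a^2}{2w_a}.
\end{gather*}

\begin{lemma}[Two identities]\label{lem:identities}
Every state satisfies $\Phi(\pi)+\Psi(f)=\gap(S)$. Any two states $S,S'$ satisfy
\begin{multline}\label{eq:two-states}
\sumD(f'_a\sigma_a+f_a\sigma'_a)+\sumR\left(\frac{(f'_a-f_a)^2}{2w_a}+\frac{w_a(\theta'_a-\theta_a)^2}{2}\right)\\
=\sumD(f_a\sigma_a+f'_a\sigma'_a)+\sumR\frac{(\rho'_a-\rho_a)^2}{2w_a}.
\end{multline}
\end{lemma}

\begin{proof}
For the first identity, substitute $\ip{b}{\pi}=\ip{f}{\theta}$. For the second, the left side minus the right side is $\ip{f'-f}{\theta'-\theta}$, arc by arc. This vanishes because $f'-f$ is a circulation.
\end{proof}

\begin{definition}[Centered states]
A state is \emph{$(\tau,\delta)$-centered} if $f_a,\sigma_a>0$ and $|f_a\sigma_a-\tau|\le\delta\tau$ on every diode, and $|\rho_a|\le\delta\sqrt{w_a\tau}$ on every resistor. It is \emph{$\tau$-centered} if this holds with $\delta=1/2$.
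\end{definition}

A $\tau$-centered state has gap at most $2m\tau$.

\subsection{The lifted network}

Following \cite{Y26}, add nodes $e^+$ and $e^-$ to $V$ for each hyperedge $e$. For every $v\in e$, add diodes $(e^+,v)$ and $(v,e^-)$ of cost zero. Add a resistor $(e^-,e^+)$ of conductance $w_e$, which we also call $e$. The demand is $s$ on $V$ and zero elsewhere. Then $|N|\le m=2P+|E|\le3P$.

\begin{lemma}[States and certificates]\label{lem:lift}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For a feasible state $S$, let $x=\pi|_V$ and $(\eta_e)_v=f_{(e^+,v)}-f_{(v,e^-)}$. Then $\eta$ is a dual certificate and $\cP(x)+\cD(\eta)\le\gap(S)$.
\item For every minimizer $x^\star$ of $\cP$, there is a feasible state $S^\star$ of gap zero with $\theta^\star_e=R_e(x^\star)$ for all $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Conservation at $e^+$ and $e^-$ gives $\one^\top\eta_e=0$ and $\|\eta_e\|_1\le2f_e$. Conservation on $V$ gives $\sum_e\eta_e=s$. Nonnegativity of $\sigma$ gives $\pi_{e^-}\le x_v\le\pi_{e^+}$ for $v\in e$, so $R_e(x)\le\theta_e$. Hence $\cP(x)\le\Phi(\pi)$ and $\cD(\eta)\le\Psi(f)$.

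(ii) Extend $x^\star$ by its maximum over $e$ at $e^+$ and its minimum over $e$ at $e^-$. Take an optimal certificate $\eta^\star$. Put the positive and negative parts of $\eta^\star_e$ on the diodes of $e$, and put $\|\eta^\star_e\|_1/2$ on its resistor. The gap is $\OPT+\cD^\star=0$.
\end{proof}

\begin{lemma}[Starting state]\label{lem:start}
In $\tO(PL)$ bit operations one can compute a power of two $\tau\le400P^4\cD^\star$ and a $\tau$-centered state of the lifted network. All these numbers are dyadic with $O(L+\log P)$ bits.
\end{lemma}

\begin{proof}
Replace each hyperedge $e$ by a star on its vertices with edge weights $w_e$, and take a maximum spanning tree of the resulting graph. For a tree edge $t$, let $w_t$ be its weight and $X_t$ one side of its cut. Put $M=\max_t s(X_t)^2/w_t$, so that $2^{-L}\le M\le P^24^L$. Every hyperedge crossing $X_t$ has weight at most $w_t$. Therefore $\cP(\alpha\one_{X_t})\le Pw_t\alpha^2/2-\alpha s(X_t)$ for all $\alpha\in\R$, and minimizing over $\alpha$ gives $\cD^\star\ge M/(2P)$. Let $\tau$ be the least power of two that is at least $100P^3M$. Then $\tau\le400P^4\cD^\star$.

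Route $s$ along the tree. Realize flow from $u$ to $v$ on a star edge of $e$ by the path $u\to e^-\to e^+\to v$. This gives a nonnegative flow with demand $b$, in which each arc belonging to $e$ carries at most $|e|\sqrt{Mw_e}$.

Choose dyadic $\alpha_e$ and $h_e$ within relative error $1/(100P)$ of
\[
\alpha_e^0=\sqrt{2w_e\tau/|e|}\qquad\text{and}\qquad h_e^0=\sqrt{|e|\tau/(2w_e)}.
\]
Note that $\alpha^0_eh^0_e=\tau$ and $|e|\alpha^0_e=2w_eh^0_e$. Add the circulation that carries $\alpha_e$ on each diode of $e$ and $|e|\alpha_e$ on its resistor. Set $\pi=0$ on $V$ and $\pi_{e^\pm}=\pm h_e$.

A diode of $e$ has $\sigma_a=h_e$, and its tree flow is at most $\alpha_e^0\sqrt{|e|^3M/(2\tau)}\le0.08\,\alpha^0_e$. So $0.9\tau\le f_a\sigma_a\le1.2\tau$. The resistor has
\[
|\rho_e|\le|e|\sqrt{Mw_e}+\frac{2\sqrt{2|e|w_e\tau}}{100P}\le0.2\sqrt{w_e\tau}.\qedhere
\]
\end{proof}

\section{Convex Flows with Many Scales}\label{sec:scales}

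This section contains Step 2. Each arc has a \emph{scale} $\phi_a$, which is a power of two given by its exponent. The ratios between scales are arbitrary. The running times below depend only polylogarithmically on the magnitudes of the exponents, and $\tO$ absorbs this dependence.

\subsection{Tree coordinates}

Let $Z=\{z\in\R^A:\phi z\text{ is a circulation}\}$. Then $Z^\perp=\{y:y/\phi\text{ is a tension}\}$. Let $T$ be the maximum spanning tree for $\phi$, with ties broken by arc index, and let $\bar T=A\setminus T$.

For $a\in T$ and $a'\in\bar T$, put $\Gamma_{aa'}=\pm\phi_{a'}/\phi_a$ if $a$ lies on the fundamental cycle of $a'$, and $\Gamma_{aa'}=0$ otherwise. The sign records whether the two arcs point the same way around the cycle. Then
\[
z\in Z\iff z_T=\Gamma z_{\bar T},\qquad y\in Z^\perp\iff y_{\bar T}=-\Gamma^\top y_T.
\]
Since $T$ is a maximum spanning tree, $|\Gamma_{aa'}|\le1$. Consequently
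\begin{equation}\label{eq:tree}
\|z\|_\infty\le m\|z_{\bar T}\|_\infty\quad(z\in Z),\qquad \|y\|_\infty\le m\|y_T\|_\infty\quad(y\in Z^\perp).
\end{equation}
A \emph{step} is a pair $(z,y)\in Z\times Z^\perp$. We store it as $(z_{\bar T},y_T)$. Any stored values define a step exactly, but the remaining coordinates may be too long to write down.

\begin{lemma}[Evaluating a step]\label{lem:eval}
Let $p\ge\log_2m$. If the stored entries of a step have $p$ bits, then all its coordinates can be computed to error $2^{-p}$ in $\tO(mp)$ bit operations.
\end{lemma}

\begin{proof}
Root $T$, and call an upward path whose length is a power of two a \emph{segment}. There are $O(m\log m)$ segments. Each segment of length above one splits into two of half the length. The tree part of a fundamental cycle splits into $O(\log m)$ disjoint segments.

For the tension $y/\phi$, sum the signed values $y_a/\phi_a$ over all segments, from short to long, and then over the segments of each cycle. For the circulation $\phi z$, add each signed value $\phi_{a'}z_{a'}$ to the segments of its cycle. Then add the value of each segment to its two halves, from long to short.

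Both computations use $O(m\log m)$ additions. In both, each output is a sum in which its own terms occur once and no other term occurs. It has at most $m$ terms. They have magnitude at most $2^p/\phi_{a'}$ for a tension on $a'\in\bar T$, and at most $2^p\phi_a$ for a flow on $a\in T$. Floating-point arithmetic with $p'$-bit mantissas therefore gives error $O(m^22^{p-p'})$ in the coordinates of $y$ and $z$. Take $p'=O(p)$ large enough.
\end{proof}

\subsection{Reduction to small min-cost flows}

\begin{proposition}[Well-conditioned convex flows]\label{prop:scales}
Let $\kappa=m^{O(1)}$ be a power of two with $\kappa\ge\max\{8,2m\}$. For each arc, let $\gamma_a:\R\to\R$ satisfy
\[
|\gamma_a(0)|\le\kappa,\qquad \frac1\kappa\le\frac{\gamma_a(t)-\gamma_a(t')}{t-t'}\le\kappa\quad(t\ne t').
\]
Suppose that $\gamma_a(t)$ can be evaluated to error $\kappa^{-18}$ in time $\tO(1)$ for $|t|\le\kappa^4$. There is a unique step $(z^\star,y^\star)$ with $y^\star_a=\gamma_a(z^\star_a)$ for all $a$. With $O(\log m)$ small calls and $\tO(m)$ further bit operations, one can compute a step within $1/\kappa$ of it in every coordinate. Its stored entries have $O(\log m)$ bits.
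\end{proposition}

\begin{proof}
The function $F(z)=\sum_a\int_0^{z_a}\gamma_a$ is $(1/\kappa)$-strongly convex. The condition on $(z^\star,y^\star)$ says that $z^\star$ minimizes $F$ over $Z$, which gives existence and uniqueness. For $z\in Z$ put $g(z)=F(z)-F(z^\star)$, so that
\begin{equation}\label{eq:strong}
\|z-z^\star\|_2^2\le2\kappa g(z).
\end{equation}
Each integral is at least $-\kappa^3/2$, so $g(0)\le\kappa^4$. We start at $z=0$. We show that one small call turns any iterate $z\in Z$ with $g(z)\le\kappa^4$ into $z'\in Z$ with
\begin{equation}\label{eq:progress}
g(z')\le\tfrac78g(z)+\kappa^{-9}.
\end{equation}

Put $d=z^\star-z$ and $\psi_a(t)=\int_0^t\gamma_a(z_a+u)\,du$. By \eqref{eq:strong}, $\|d\|_\infty\le\kappa^3$ and $\|z\|_\infty\le2\kappa^3$. Thus $\psi_a$ is convex, vanishes at zero, and is $\kappa^5$-Lipschitz on $[-2\kappa^3,2\kappa^3]$. Also $\sum_a\psi_a(d_a)=-g(z)$. Let $\beta=\kappa^{17}$.

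\medskip\noindent\emph{The piecewise-linear costs.}
Divide $[-\kappa^3,\kappa^3]$ at $0$ and at the points $\pm2^i$ with $2^i\ge1/\beta$. Let $\widehat\psi_a$ be the continuous function with $\widehat\psi_a(0)=0$ whose slope on each piece is the value of $\psi'_a$ at the endpoint farther from zero. It is convex, and for $|t|\le\kappa^3$,
\begin{equation}\label{eq:model}
\psi_a(t)\le\widehat\psi_a(t),\qquad \widehat\psi_a(t/2)\le\tfrac12\psi_a(t)+\kappa/\beta^2.
\end{equation}
The first inequality holds because $\psi'_a$ is increasing. For the second, let $t>0$. We have $\widehat\psi'_a(u)\le\psi'_a(2u)$ for $u>1/\beta$, and $\widehat\psi'_a(u)\le\psi'_a(2u)+\kappa/\beta$ for $0<u<1/\beta$. Integrate over $[0,t/2]$. The case $t<0$ is symmetric.

\medskip\noindent\emph{The minors.}
Let $\ell_a=\lfloor\log_\beta\phi_a\rfloor$. For an integer $j$, form $G_j$ by contracting the arcs with $\ell_a\ge j+2$, deleting those with $\ell_a\le j-2$, and discarding isolated nodes. Its arc set is $A_j=\{a:|\ell_a-j|\le1\}$, so each arc lies in exactly three minors. All nonempty minors are built in time $\tO(m)$, by contracting arcs in decreasing order of scale. For each of them consider
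\begin{equation}\label{eq:level}
\min\Bigl\{\sum_{a\in A_j}\widehat\psi_a(u^j_a)\ :\ \phi u^j\text{ is a circulation in }G_j,\ \ |u^j_a|\le\min\{\kappa^3,\kappa\beta^{j+1}/\phi_a\}\Bigr\}.
\end{equation}
The bound on $|u^j_a|$ is a power of two in $[1/\beta,\kappa^3]$, hence a breakpoint. We model each piece within this bound by a capacitated copy of $a$, reversed for negative pieces. By convexity this is a min-cost-flow formulation of \eqref{eq:level}. Loops can be subdivided.

Using Lemma~\ref{lem:eval}, replace each slope by a multiple of $1/\beta$ within $1/\beta$ of it. Measure flow in $G_j$ in units of $\beta^{j-2}$. Since $\beta^{j-1}\le\phi_a<\beta^{j+2}$, the capacities are integers at most $\kappa\beta^3$. The costs per unit are multiples of $\beta^{-5}$ of magnitude at most $2\kappa^5$. After multiplying the costs by $\beta^5$, the disjoint union of these instances is one small call.

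Rounding the slopes changes the cost of any flow by at most $2\kappa^3/\beta$ per arc of $A_j$. So the returned $u^j$ solves \eqref{eq:level} up to $4|A_j|\kappa^3/\beta$. Extend $u^j$ by zero and put $u=\frac14\sum_ju^j$.

\medskip\noindent\emph{The next iterate.}
The arcs of $T$ with $\ell_a\ge j+2$ span the components contracted in $G_j$. Hence $\phi u^j$ can be completed to a circulation of $G$ on these arcs, adding at most $m\kappa\beta^{j+1}$ to each. In total, a tree arc $a$ receives at most
\[
\sum_{j\le\ell_a-2}m\kappa\beta^{j+1}\le2m\kappa\phi_a/\beta .
\]
The vector $u'\in Z$ with $u'_{\bar T}=u_{\bar T}$ therefore satisfies $\|u'-u\|_\infty\le\kappa^2/(4\beta)$. Set $z'=z+u'$. The stored entries of all iterates are multiples of $\beta^{-4}/4$, so they have $O(\log m)$ bits.

\medskip\noindent\emph{Progress.}
Decompose $\phi d$ into at most $m$ cycles that agree with it in sign. Let $\phi d^j$ be the sum of those whose amount lies in $[\beta^j,\beta^{j+1})$. An arc on such a cycle has $\kappa^3\phi_a\ge\beta^j$, and so $\ell_a\ge j-1$. Thus these cycles avoid the arcs deleted in $G_j$. Moreover $|d^j_a|\le\kappa^3$ and $\phi_a|d^j_a|\le m\beta^{j+1}$. It follows that $d^j/2$, restricted to $A_j$, is feasible for \eqref{eq:level}.

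Each $u_a$ is the average of three values $u^j_a$ and $0$. Convexity and \eqref{eq:model} give
\begin{align*}
\sum_a\psi_a(u_a)\le\frac14\sum_j\sum_{a\in A_j}\widehat\psi_a(u^j_a)
&\le\frac14\sum_j\sum_{a\in A_j}\widehat\psi_a(d^j_a/2)+\frac{3m\kappa^3}{\beta}\\
&\le\frac18\sum_a\sum_{j:\,a\in A_j}\psi_a(d^j_a)+\frac{4m\kappa^3}{\beta}.
\end{align*}
A convex function that vanishes at zero is superadditive on arguments of one sign. Also $d^j_a=0$ for $j\ge\ell_a+2$, and $\sum_{j\le\ell_a-2}|d^j_a|\le m\beta^{\ell_a-1}/\phi_a\le m/\beta$. Hence
\[
\sum_{j:\,a\in A_j}\psi_a(d^j_a)\le\psi_a\Bigl(\sum_{j:\,a\in A_j}d^j_a\Bigr)\le\psi_a(d_a)+\frac{m\kappa^5}{\beta}.
\]
Finally, passing from $u$ to $u'$ costs at most $m\kappa^7/(4\beta)$. Altogether
\[
F(z')-F(z)=\sum_a\psi_a(u'_a)\le-\tfrac18g(z)+\kappa^8/\beta,
\]
which is \eqref{eq:progress}.

\medskip\noindent\emph{Termination.}
Inequality \eqref{eq:progress} preserves $g\le\kappa^4$, and after $O(\log\kappa)$ iterations $g(z)\le9\kappa^{-9}$. Then \eqref{eq:strong} gives $\|z-z^\star\|_\infty\le\kappa^{-3}$. For $a\in T$, let $y_a$ approximate $\gamma_a(z_a)$ to error $\kappa^{-2}$, so that $|y_a-y^\star_a|\le2\kappa^{-2}$. By \eqref{eq:tree}, the resulting $y\in Z^\perp$ has $\|y-y^\star\|_\infty\le1/\kappa$.
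\end{proof}

\section{Following the Central Path with Few Bits}\label{sec:path}

We now turn to Step 3, for an arbitrary network. Let $K$ be the least power of two with $K\ge64m$.

\subsection{Normalized states}

Let $S$ be $\tau$-centered, where $\tau$ is a power of two. A \emph{scale for $(S,\tau)$} is a vector $\phi$ of powers of two such that
\[
\bar f_a:=f_a/\phi_a\in[\tfrac12,2]\ \text{ on diodes},\qquad \bar w_a:=w_a\tau/\phi_a^2\in[\tfrac14,4]\ \text{ on resistors}.
\]
A scale can be chosen from approximations of $f_a$ and $w_a$ with relative error $1/4$. Since $S$ is centered, we also have
\[
\bar\sigma_a:=\sigma_a\phi_a/\tau\in[\tfrac14,3],\qquad \bar\rho_a:=\rho_a/\phi_a\in[-1,1].
\]
We call $\bar f,\bar\sigma,\bar w,\bar\rho$ the \emph{normalized data}.

For a step $(z,y)$, let $S'=S+(z,y)$ be the state with flow $f+\phi z$ and tension $\theta+\tau y/\phi$. Every state has this form, and
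\begin{equation}\label{eq:update}
\frac{f'_a}{\phi_a}=\bar f_a+z_a,\qquad \frac{\sigma'_a\phi_a}{\tau}=\bar\sigma_a-y_a,\qquad \frac{\rho'_a}{\phi_a}=\bar\rho_a+z_a-\bar w_ay_a .
\end{equation}
So $S'$ is $(\lambda\tau,\delta)$-centered exactly when the following hold. On diodes, the first two quantities are positive and their product is within $\delta\lambda$ of $\lambda$. On resistors, the third has magnitude at most $\delta\sqrt{\lambda\bar w_a}$.

\begin{lemma}[Proximity and stability]\label{lem:prox}
Let $S'=S+(z,y)$ be $(\lambda\tau,\delta)$-centered, where $\lambda\le1$ is a power of two and $\delta\le1/2$.
\begin{enumerate}[label=(\roman*)]
\item We have $\|z\|_\infty,\|y\|_\infty\le12m$. On diodes, $\bar f_a+z_a$ and $\bar\sigma_a-y_a$ lie in $[\lambda/(24m),12m]$.
\item Every scale $\phi'$ for $(S',\lambda\tau)$ satisfies $\lambda/K\le\phi'_a/\phi_a\le K$.
\item If a step $U$ is within $\zeta\le\lambda/K$ of $(z,y)$ in every coordinate, then $S+U$ is $(\lambda\tau,\delta+K\zeta/\lambda)$-centered.
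\end{enumerate}
\end{lemma}

\begin{proof}
(i) The right side of \eqref{eq:two-states} is at most $3m\tau$, and all terms on the left are nonnegative. Dividing by $\tau$, each of
\[
(\bar f_a+z_a)\bar\sigma_a,\qquad \bar f_a(\bar\sigma_a-y_a),\qquad z_a^2/(2\bar w_a),\qquad \bar w_ay_a^2/2
\]
is at most $3m$. This gives the upper bounds. The lower bounds follow from $(\bar f_a+z_a)(\bar\sigma_a-y_a)\ge\lambda/2$.

(ii) On a diode, $\phi'_a/\phi_a$ is within a factor two of $\bar f_a+z_a$. On a resistor, $(\phi'_a/\phi_a)^2\in[\lambda/16,16\lambda]$.

(iii) On a diode, both factors stay positive by (i), and their product changes by at most $24m\zeta+\zeta^2\le K\zeta$. On a resistor, the last quantity in \eqref{eq:update} changes by at most $5\zeta\le(10\zeta/\lambda)\sqrt{\lambda\bar w_a}$.
\end{proof}

\subsection{The recursion}

A \emph{$k$-description} of $(S,\tau)$ consists of the exponents of a scale, together with $O(k\log K)$-bit approximations of the normalized data with error at most $K^{-100k}$. The next algorithm sees only this description. Its guarantee concerns the true state $S$.

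\begin{proposition}[Advancing from a description]\label{prop:advance}
Let $k$ be a power of two, and let $\delta_k=K^{-1}+K^{-2}+K^{-4}+\dots+K^{-k}<1/2$. From a $k$-description of a $\tau$-centered state $S$, one can compute a step $U$ such that $S+U$ is $(K^{-k}\tau,\delta_k)$-centered. The stored entries of $U$ have $O(k\log K)$ bits. The cost is $O(k\log m)$ small calls and $\tO(km)$ further bit operations.
\end{proposition}

\begin{proof}
We use induction on $k$.

\medskip\noindent\emph{The case $k=1$.}
Consider minimizing
\[
\sumD\Bigl(\bar\sigma_az_a-\frac{\ln(\bar f_a+z_a)}{K}\Bigr)+\sumR\frac{(\bar\rho_a+z_a)^2}{2\bar w_a}
\]
over $z\in Z$. The point $0$ lies in the domain. Each summand is bounded below and tends to infinity at both ends of its domain. So there is a minimizer $z^\star$, and the gradient $y^\star$ at $z^\star$ lies in $Z^\perp$. By \eqref{eq:update}, $S+(z^\star,y^\star)$ is $(\tau/K,0)$-centered. Lemma~\ref{lem:prox}(i) then gives $\bar f_a+z^\star_a\in[K^{-2},K]$ on diodes.

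Let $h(t)=-1/(Kt)$ on $[K^{-2},K]$, and continue $h$ with slope one outside this interval. Define
\[
\gamma_a(t)=\bar\sigma_a+h(\bar f_a+t)\ \text{ on diodes},\qquad \gamma_a(t)=(\bar\rho_a+t)/\bar w_a\ \text{ on resistors}.
\]
Then $y^\star_a=\gamma_a(z^\star_a)$ for all $a$. The hypotheses of Proposition~\ref{prop:scales} hold with $\kappa=K^3$. In particular, for $|t|\le\kappa^4$, errors $K^{-100}$ in the data change $\gamma_a(t)$ by at most $\kappa^5K^{-100}<\kappa^{-19}$. We obtain a step $U$ within $K^{-3}$ of $(z^\star,y^\star)$. By Lemma~\ref{lem:prox}(iii), $S+U$ is $(\tau/K,1/K)$-centered.

\medskip\noindent\emph{The first half.}
Let $k\ge2$ and $\lambda=K^{-k/2}$. Truncate the input to a $(k/2)$-description with the same scale, and recurse. This gives a step $(z,y)$ such that $S'=S+(z,y)$ is $\lambda\tau$-centered.

Evaluate $(z,y)$ to error $K^{-100k}$ by Lemma~\ref{lem:eval}. As $\|y\|_\infty\le12m$, we then know the three quantities in \eqref{eq:update} to error $K^{1-100k}$. On diodes $\bar f_a+z_a\ge\lambda/K$, so this accuracy suffices to choose a scale $\phi'$ for $(S',\lambda\tau)$.

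The normalized data of $S'$ are the quantities in \eqref{eq:update}, and $\bar w_a$, multiplied by known powers of two. The multipliers are $\phi_a/\phi'_a$ for $\bar f$ and $\bar\rho$, then $\phi'_a/(\lambda\phi_a)$ for $\bar\sigma$, and $\lambda(\phi_a/\phi'_a)^2$ for $\bar w$. The last is at most $16$, and the others are at most $K/\lambda$ by Lemma~\ref{lem:prox}(ii). So we know the new data to error $K^{2+k/2-100k}\le\frac12K^{-50k}$. Truncation gives a $(k/2)$-description of $(S',\lambda\tau)$.

\medskip\noindent\emph{The second half.}
Recurse on this description to get a step $(z',y')$ for the scale $\phi'$. It leads from $S'$ to a $(K^{-k}\tau,\delta_{k/2})$-centered state. In the units of $S$, this state is $S+U^\circ$, where
\[
U^\circ=\Bigl(z+\frac{\phi'}{\phi}z',\ \ y+\frac{\lambda\phi}{\phi'}y'\Bigr).
\]
Both multipliers are at most $K$. Evaluate $(z',y')$ on all arcs by Lemma~\ref{lem:eval}, using the tree of $\phi'$. From this, compute the stored entries of $U^\circ$ for the tree of $\phi$ to error $K^{-2k-2}$. Return the step $U$ that these approximations define.

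By \eqref{eq:tree}, $U$ is within $K^{-2k-1}$ of $U^\circ$ in every coordinate. Lemma~\ref{lem:prox}(iii) shows that $S+U$ is $(K^{-k}\tau,\delta_{k/2}+K^{-k})$-centered, as required.

\medskip\noindent\emph{Cost.}
Apart from its two recursive calls, a call with parameter $k$ takes $\tO(km)$ bit operations. The recursion has $k$ leaves and $1+\log_2k$ levels. By Lemma~\ref{lem:prox}(ii), all exponents stay within $O(k\log K)$ of their initial values.
\end{proof}

\begin{theorem}[Path following]\label{thm:path}
Suppose we are given a network and a $\tau$-centered state, where $\tau$ is a power of two and all these numbers are dyadic with at most $\Lambda$ bits. For $0<\lambda\le1/2$, one can compute a $\tau'$-centered state with $\tau'\le\lambda\tau$ using $O(\log(m/\lambda))$ small calls and $\tO(m(\Lambda+\log(1/\lambda)))$ further bit operations. Its coordinates are dyadic with $O(\Lambda+\log(m/\lambda))$ bits.
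\end{theorem}

\begin{proof}
Take the least power of two $k\ge1$ with $K^{-k}\le\lambda$. Then $k\log K=O(\log(m/\lambda))$. Compute a $k$-description, whose exponents are $O(\Lambda)$, and apply Proposition~\ref{prop:advance}. Expand the returned step exactly: subtree sums give the flow on $T$, and sums along root paths give the potential. This takes $O(m)$ additions of numbers with $O(\Lambda+k\log K)$ bits.
\end{proof}

\section{The Solvers}\label{sec:solvers}

We apply Theorem~\ref{thm:path} to obtain approximate solutions, exact solutions, and the directed and regularized variants.

\subsection{Approximate solutions}

\begin{theorem}[Nearly-linear-time Poisson solver]\label{thm:main}
Let $H$ be connected, with $L$-bit weights and demands, and let $\eps\in(0,1)$. Using $O(\log(P/\eps))$ small calls and $\tO(P(L+\log(1/\eps)))$ further bit operations, one can deterministically compute a rational $x\in\Xzero$ and a dyadic dual certificate $\eta$ with
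\[
0\le\cP(x)+\cD(\eta)\le\eps|\OPT|.
\]
All coordinates have $O(L+\log(P/\eps))$ bits. The total cost is $\tO(P(L+\log(1/\eps)))$ in expectation, or $P^{o(1)}$ times this deterministically.
\end{theorem}

\begin{proof}
Start from Lemma~\ref{lem:start}, and apply Theorem~\ref{thm:path} with $\lambda=\eps/(2400P^5)$. The resulting state has gap at most $2m\lambda\cdot400P^4\cD^\star\le\eps\cD^\star$. Read off $x$ and $\eta$ by Lemma~\ref{lem:lift}(i), and subtract from $x$ its degree-weighted mean. Theorem~\ref{thm:oracle} gives the total cost.
\end{proof}

The starting flow shows that $\cD^\star\le2^{O(L+\log P)}$. So an additive gap $\delta\in(0,1)$ costs $\tO(P(L+\log(1/\delta)))$ as well. Taking $L=\log^{O(1)}P$ and $\delta=\exp(-\log^CP)$ gives the guarantee of \cite{Y26} in expected time $P\log^{O(1)}P$.

\subsection{Exact solutions}

\begin{lemma}[A common denominator]\label{lem:denominator}
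Let $Q_0=(P2^L)^n$. There are a minimizer $x^\star\in\R^V$ of $\cP$ and an integer $1\le Q^\star\le Q_0$ such that $Q^\star x^\star$ is integral.
\end{lemma}

\begin{proof}
Choose a minimizer with the fewest distinct values $\xi_1<\dots<\xi_r$, and shift it so that $\xi_1=0$. Form a multigraph on these $r$ levels in which each hyperedge joins its highest and lowest level with weight $w_e$. Let $\mathsf L$ be its Laplacian, and let $\bar s_i$ be the total demand of level $i$.

As the levels vary subject to $\xi_1\le\dots\le\xi_r$, the objective equals $\frac12\xi^\top\mathsf L\xi-\bar s^\top\xi$. These inequalities are strict at our minimizer, so $\mathsf L\xi=\bar s$. If the multigraph were disconnected, we could translate one component without changing the objective, until two levels first meet. This would contradict the choice of minimizer.

Hence deleting the first row and column of $\mathsf L$ leaves a positive definite integer matrix. Its determinant $Q^\star$ is at most the product of its diagonal entries, and so at most $Q_0$. Cramer's rule completes the proof.
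\end{proof}

\begin{theorem}[Exact Poisson solver]\label{thm:exact}
An exact rational minimizer $x\in\Xzero$ and an optimal rational dual certificate can be computed with $O(n(L+\log P))$ small calls and $\tO(PnL)$ further bit operations.
\end{theorem}

\begin{proof}
Let $x^\star$ be as in Lemma~\ref{lem:denominator}, and put $r_e=R_e(x^\star)$ and $\zeta=1/(4m)$. Use Lemma~\ref{lem:start} and Theorem~\ref{thm:path} to compute a $\tau$-centered state $S$ with $2\sqrt{m2^L\tau}\le\zeta/Q_0^2$. This takes $\log(1/\lambda)=O(n(L+\log P))$.

Apply \eqref{eq:two-states} to $S$ and the state $S^\star$ of Lemma~\ref{lem:lift}(ii). The right side is $\gap(S)\le2m\tau$. Together with $f_a\sigma_a\le2\tau$, this shows that
\begin{equation}\label{eq:close}
|\theta_e-r_e|,\qquad |f_e-w_er_e|,\qquad \min\{f_a,\sigma_a\}
\end{equation}
are at most $\zeta/Q_0^2$ for all resistors $e$ and diodes $a$. The denominator of $r_e$ is at most $Q_0$, so rational reconstruction recovers $r_e$ from $\theta_e$. Compute the least common denominator $Q$ of all the $r_e$. It divides $Q^\star$. After multiplication by $Q$, the quantities in \eqref{eq:close} are at most $\zeta$. Let $A_0$ be the set of diodes with $Q\sigma_a\le\zeta$.

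\medskip\noindent\emph{Rounding the potential.}
Modulo one, the at most $m$ numbers $Q\pi_u$ leave a gap of length at least $4\zeta$. By sorting, find $\alpha$ such that every $Q\pi_u+\alpha$ is more than $\zeta$ away from $\Z$. Put $\widehat\pi_u=\lfloor Q\pi_u+\alpha\rfloor$. This rounding preserves weak inequalities. It also turns any difference within $\zeta$ of an integer into that integer. Hence $\widehat\theta_e=Qr_e$ on resistors, $\widehat\sigma_a\ge0$ on all diodes, and $\widehat\sigma_a=0$ on $A_0$.

\medskip\noindent\emph{Rounding the flow.}
Let $f^0$ equal $Qw_er_e$ on resistors, $\lfloor Qf_a\rfloor$ on $A_0$, and zero on the other diodes. The residual demand $b'=Qb-A_Gf^0$ is integral and sums to zero. The fractional parts of $Qf$ form a flow in $[0,1]^{A_0}$, whose demand $b''$ satisfies $\|b'-b''\|_1\le2m\zeta<1$.

For every node set $X$, the value $b''(X)$ is at most the number of arcs of $A_0$ entering $X$. By integrality the same holds for $b'(X)$. By Gale's theorem \cite{Schrijver}, $b'$ can be routed on $A_0$ with unit capacities. One small call finds such a flow, and adding it to $f^0$ gives $\widehat f$.

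The state $(\widehat f/Q,\widehat\pi/Q)$ is feasible and has gap zero. Apply Lemma~\ref{lem:lift}(i) and shift into $\Xzero$. The rounding uses $\tO(P)$ operations on numbers with $O(n(L+\log P))$ bits.
\end{proof}

\begin{remark}[Length of the answer]\label{rem:output}
Let $n$ be large and $L\ge3\log_2n$. Take a path whose weights are distinct primes in $[2^{L-1},2^L]$, with a unit demand between its ends. A potential difference across $j$ edges has denominator at least $2^{(L-1)j}$. Pairing vertices at distance $\lfloor n/2\rfloor$ shows that any exact solution, written as a list of fractions, has $\Omega(n^2L)$ bits.
\end{remark}

\subsection{Directed hypergraphs}

A \emph{directed hyperedge} is a pair $e=(I_e,J_e)$ of nonempty vertex sets, which may overlap. Its range is
\[
R_e(x)=\max\Bigl\{0,\ \max_{u\in I_e}x_u-\min_{v\in J_e}x_v\Bigr\}.
\]
The case $I_e=J_e$ is an ordinary hyperedge. Define $\cP$ as before, with $P=\sum_e(|I_e|+|J_e|)$, and assume that every vertex lies in some hyperedge. A set $X$ \emph{cuts} $e$ if it meets $I_e$ and does not contain $J_e$. Then $R_e(x)$ is the measure of the set of thresholds $t$ for which $\{v:x_v>t\}$ cuts $e$.

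\begin{theorem}[Directed Poisson solver]\label{thm:directed}
Consider a directed hypergraph with $L$-bit data such that $\OPT=\inf\cP$ is finite. A point of relative error $\eps$ can be computed with $O(L+\log(P/\eps))$ small calls and $\tO(P(L+\log(1/\eps)))$ further bit operations.
\end{theorem}

\begin{proof}
\emph{A bounding box.}
Since $\OPT$ is finite, $s(X)\le0$ whenever $X$ cuts no hyperedge. Suppose $\cP(x)\le0$. Let $\Omega$ be the set of thresholds whose upper level set cuts some hyperedge, and put $x'=\int_\Omega\one_{\{x>t\}}\,dt$. Then $R_e(x')\le R_e(x)$ and $\ip{s}{x'}\ge\ip{s}{x}$, so $\cP(x')\le\cP(x)$. Also $\|x'\|_\infty\le\sum_eR_e(x)$. Thus
\[
\frac{1}{2P}\Bigl(\sum_eR_e(x)\Bigr)^2\le\mathcal E_H(x)\le\ip{s}{x}\le\|s\|_1\sum_eR_e(x),
\]
and so $\|x'\|_\infty\le2P\|s\|_1$. Let $M$ be the least power of two with $M\ge2P\|s\|_1$. Restricting to $\|x\|_\infty\le M$ does not change $\OPT$. Testing multiples of $\one_{\{v\}}$ for a vertex with $s_v\ge1$ gives $|\OPT|\ge1/(2P2^L)$.

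\medskip\noindent\emph{The network.}
Build the lifted network with diodes $(e^+,u)$ for $u\in I_e$ and $(v,e^-)$ for $v\in J_e$. Add a node $o$ of demand zero, and diodes $(o,v)$ and $(v,o)$ of cost $M$ for all $v\in V$.

Let $S=(f,\pi)$ be feasible and $x=\pi|_V$. Then $R_e(x)\le|\theta_e|$, so $\cP(x)\le\Phi(\pi)$. Any $x'$ in the box extends to a potential $\pi'$ with $\sigma'\ge0$ and $\Phi(\pi')=\cP(x')$. To see this, take $\pi'_o=0$, $\pi'_{e^+}=\max_{I_e}x'$, and $\pi'_{e^-}=\pi'_{e^+}-R_e(x')$. Lemma~\ref{lem:identities} gives
\[
\cP(x)\le\gap(S)-\Psi(f)\le\gap(S)+\Phi(\pi').
\]
Hence $\cP(x)\le\OPT+\gap(S)$.

\medskip\noindent\emph{A starting state.}
Let $\tau$ be the least power of two with $\tau\ge2^{L+10}M^2P^3$. All approximations below have relative error $1/(100P)$. Choose $\mu_e$ approximating $\sqrt{(|I_e|+|J_e|)w_e\tau}$, with $\mu_e/(|I_e||J_e|)$ dyadic. Send $\mu_e$ through the resistor of $e$, and split it evenly among the diodes on each side. Put $\pi=0$ on $V\cup\{o\}$. Let $\pi_{e^+}$ and $\pi_{e^-}$ be dyadic approximations of $\tau|I_e|/\mu_e$ and $-\tau|J_e|/\mu_e$. On the arcs of $e$ we then have $|f_a\sigma_a-\tau|\le\tau/100$ and $|\rho_e|\le0.04\sqrt{w_e\tau}$.

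The unmet demand at a vertex $v$ has magnitude at most $2^L+2\sqrt{P^32^L\tau}\le\tau/(8M)$. Put flow $\tau/M$ on both $(o,v)$ and $(v,o)$, and add the unmet demand to the appropriate one. These diodes have $\sigma_a=M$, so the state is $\tau$-centered.

Now Theorem~\ref{thm:path}, with $\log(1/\lambda)=O(L+\log(P/\eps))$, brings the gap below $\eps/(2P2^L)$.
\end{proof}

In the directed case we claim only this primal guarantee, and no exactly feasible dual certificate.

\subsection{Regularized problems}

\begin{corollary}[Resolvents]\label{cor:resolvent}
Let $H$ be an undirected hypergraph with positive degrees and $L$-bit weights, not necessarily connected. Let $s$ be any $L$-bit integer vector, and let $\omega=p/q$ for positive $L$-bit integers $p,q$. Then $\cP(x)+\frac\omega2\ip{Dx}{x}$ can be minimized to relative error $\eps$ in $\tO(P(L+\log(1/\eps)))$ expected bit operations, and exactly in $\tO(PnL)$.
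\end{corollary}

\begin{proof}
We use the reduction of \cite[Section~7]{Y26}. Multiply the objective by $q$. Add a vertex $o$ with demand $-q\one^\top s$, and join it to each $v$ by an edge of weight $pd_v$. This is a connected instance of size $O(P)$ with $O(L+\log P)$-bit data. On vectors with $x_o=0$, its objective is $q$ times the given one. Apply Theorem~\ref{thm:main} or~\ref{thm:exact}, and shift the answer so that $x_o=0$.
\end{proof}

Personalized PageRank vectors are minimizers of this form, multiplied by $D$ \cite[Section~7]{Y26}. They can therefore be computed exactly, and then the sweep-cut guarantees of \cite{TMIY} apply without a perturbation analysis.

\section{Converse Reductions}\label{sec:converse}

Both reductions use one simple device. Up to a constant, the term $\frac w2(x_u-x_v-c)^2$ is an ordinary edge together with demands $\pm wc$ at its ends. We call it a \emph{battery}.

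\subsection{Min-cost flow is a Poisson problem}

We use flow rounding \cite{KP}. Given a fractional flow with integer demands, $O(m\log m)$ arithmetic operations round each coordinate up or down to an integer, keeping the demands and not increasing the cost.

\begin{theorem}[From min-cost flow to rank three]\label{thm:mcf}
Consider a feasible min-cost-flow instance with $m$ arcs and integer data of magnitude at most $U\ge2$. In deterministic time $\tO(m\log U)$ it reduces to one Poisson problem with hyperedges of size at most three, $P\le5m$, and $L=O(\log(mU))$. Any $O(L)$-bit point of relative error $(mU)^{-O(1)}$, for a suitable exponent, yields an exact optimal flow.
\end{theorem}

\begin{proof}
Write the instance as $\mathrm{opt}=\min\{c^\top f:A_Gf=b,\ 0\le f\le u\}$. We may assume that $u\ge1$ and that there are no loops or isolated nodes. Let $\zeta$ be the largest power of two at most $1/(25m^2U)$. Let $W$ be the least power of two at least $6mU^3/\zeta^2$.

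\medskip\noindent\emph{The hypergraph.}
Keep the nodes of $G$, and add a vertex $o$ and a vertex $v_a$ for each arc $a=(p,q)$. For each such arc, add a hyperedge $\{o,p,v_a\}$ of weight $u_a/W$ and an edge $\{v_a,q\}$ of weight $W$. The demands are
\[
s_o=-\sum_au_a,\qquad s_{v_a}=-Wc_a,\qquad s_q=b_q+\sum_{a\text{ entering }q}Wc_a+\sum_{a\text{ leaving }q}u_a .
\]
The hypergraph is connected. Multiplying the weights by $W$ makes them integers and only rescales the solutions, so we analyse the unscaled instance.

\medskip\noindent\emph{Its dual.}
In a certificate, write the value of the edge $\{v_a,q\}$ at $q$ as $Wc_a+f_a$. The constraint at $v_a$ forces the values of the hyperedge at $(o,p,v_a)$ to have the form $(-\nu_a,\nu_a-f_a,f_a)$. The remaining constraints are
\[
\sum_a\nu_a=\sum_au_a,\qquad (A_Gf-b)_q=\sum_{a\text{ leaving }q}(u_a-\nu_a).
\]
Half the $\ell_1$ norm of these three values is $\mu_a=\max\{|\nu_a|,|\nu_a-f_a|,|f_a|\}$. With $D_0=\frac W2\sum_a(u_a+c_a^2)$, expanding the squares gives
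\[
\cD(\eta)=D_0+c^\top f+\frac{\|f\|_2^2}{2W}+W\sum_a(\mu_a-\nu_a)+W\sum_a\frac{(\mu_a-u_a)^2}{2u_a}.
\]
An optimal flow, with $\nu=u$, has $\mu=u$. Hence $\cD^\star\le D_0+\mathrm{opt}+mU^2/(2W)$.

Now let $(f,\nu)$ describe an optimal certificate. Then $c^\top f\le\mathrm{opt}+\zeta$. Also $c^\top f\ge-U\sum_a\mu_a\ge-mU^2-U\sum_a(\mu_a-\nu_a)$, and $W\ge2U$. Therefore
\[
\frac W2\sum_a(\mu_a-\nu_a)+\frac{W}{2U}\sum_a(\mu_a-u_a)^2\le3mU^2 .
\]
So $0\le\mu_a-\nu_a\le\zeta$ and $|\mu_a-u_a|\le\zeta$. It follows that $-\zeta\le f_a\le u_a+\zeta$ and $\|A_Gf-b\|_1\le2m\zeta$.

\medskip\noindent\emph{Recovering the flow.}
Suppose $\cP(x)-\OPT\le\zeta^2/(2W)$, which is a relative error $(mU)^{-O(1)}$. For the optimal certificate $\eta$ we have
\[
\cP(x)-\OPT=\sum_e\Bigl(\frac{w_e}{2}R_e(x)^2+\frac{\|\eta_e\|_1^2}{8w_e}-\ip{\eta_e}{x}\Bigr).
\]
Each term is nonnegative, because $\ip{\eta_e}{x}\le\frac12\|\eta_e\|_1R_e(x)$. The term of $\{v_a,q\}$ is $(\tilde f_a-f_a)^2/(2W)$, where $\tilde f_a=W(x_q-x_{v_a}-c_a)$. Thus $|\tilde f_a-f_a|\le\zeta$.

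Round $\tilde f$ to multiples of $\zeta$ and clip it to $[0,u]$. The result $f'$ is within $3\zeta$ of $f$, so $\|A_Gf'-b\|_1\le8m\zeta$ and $c^\top f'\le\mathrm{opt}+4mU\zeta$. Carry the imbalances on new arcs of cost $2mU$ to or from a new node. The total cost is at most $\mathrm{opt}+20m^2U\zeta<\mathrm{opt}+1$.

Apply flow rounding. If a new arc were rounded up to one, the cost would rise by at least $2mU-16m^2U\zeta-mU>0$. So the rounded flow is feasible for the original instance. It is integral with cost below $\mathrm{opt}+1$, and hence optimal.
\end{proof}

\subsection{A dichotomy for submodular hyperedges}

Fix a submodular function $F:2^{[r]}\to\Z_{\ge0}$ with $F(\emptyset)=F([r])=0$. Each ordering of $[r]$ has a \emph{greedy vector} $g$, where $g_i$ is the increase in $F$ when $i$ is added to its predecessors. The Lov\'asz extension $\widehat F(x)=\int F(\{i:x_i>t\})\,dt$ is the maximum of $\ip{g}{x}$ over all greedy vectors. The maximum is attained by any ordering along which $x$ is nonincreasing \cite{Schrijver}. An \emph{$F$-hyperedge} of weight $w$ on $r$ distinct vertices contributes $\frac w2\widehat F^2$ to the energy.

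We compare with the following form of \emph{linear programming}. The input is a system $\mathsf A\xi\le\mathsf b$ with $\mathsf n$ nonzero coefficients and no zero rows or columns. Its entries are integers of magnitude at most $U\ge2$, and it is promised to have a solution with $\|\xi\|_\infty\le U$. The task is to find $\xi$ with $\mathsf A\xi\le\mathsf b+\frac1U\one$.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If every greedy vector of $F$ has at most two nonzero entries, then $\widehat F^2$ is a nonnegative integer combination of at most two squared ranges of directed hyperedges. Theorem~\ref{thm:directed} then covers $F$-hyperedges.
\item Otherwise, linear programming reduces in time $\mathsf n\log^{O(1)}(\mathsf nU)$ to one Poisson problem with $O(\mathsf n\log U)$ ordinary edges, directed edges, and $F$-hyperedges. All weights are one, the demands are integers of magnitude $(\mathsf nU)^{O(1)}$, and relative error $(\mathsf nU)^{-O(1)}$ suffices.
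\end{enumerate}
The implied constants depend only on $F$.
\end{theorem}

\begin{proof}
(i) Assume $F\neq0$. By hypothesis, along any maximal chain of subsets, the sets with $F>0$ are consecutive and have the same value. Put
\[
I=\{u:F(\{u\})>0\},\qquad J=\{v:F([r]\setminus\{v\})>0\}.
\]
Both $F$ and $X\mapsto F([r]\setminus X)$ are subadditive. So $F(X)>0$ implies that $X$ cuts $(I,J)$. Conversely, let $u\in I$ and $v\in J$ be distinct. The chain property shows that all sets $X$ with $\{u\}\subseteq X\subseteq[r]\setminus\{v\}$ have one common value $c_{uv}>0$, and that $c_{uv}=F(\{u\})=F([r]\setminus\{v\})$.

Thus two such pairs with the same first entry, or the same second entry, have the same value. Pairs $(u,v)$ and $(u',v')$ are linked through $(u,v')$ or $(u',v)$, unless $(u',v')=(v,u)$. In that case a third element $t\in I$ links them through $(t,v)$ and $(t,u)$, and similarly for a third element of $J$.

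So either all values equal one constant $c$, and $\widehat F=cR_{(I,J)}$, or $I=J=\{u,v\}$. In the latter case
\[
\widehat F(x)^2=c_{uv}^2\max\{0,x_u-x_v\}^2+c_{vu}^2\max\{0,x_v-x_u\}^2 .
\]

(ii) Relabel so that the ordering $1,\dots,r$ has a greedy vector $g$ with at least three nonzero entries. Two of them, $g_i$ and $g_j$, have the same sign. Put $\vartheta=g_i/(g_i+g_j)\in(0,1)$ and $[p,q]=\vartheta p+(1-\vartheta)q$.

\medskip\noindent\emph{Reduction to averages.}
By repeated doubling, $O(\mathsf n\log U)$ additions $t=p+q$ compute, for each row, the sum $p^+$ of its terms with positive coefficients and the negated sum $p^-$ of its other terms. The row becomes $p^+-p^-\le\mathsf b_k$. An addition is equivalent to
\[
[[0,p],[q,0]]=[[0,t],0],
\]
that is, to five constraints of the form $t'=[p',q']$ with four new variables. At the promised solution, all variables have magnitude at most $\mathsf nU^2$. Conversely, if every constraint is violated by at most $\zeta$, then every row of $\mathsf A\xi\le\mathsf b$ is violated by $O(\mathsf nU\zeta)$.

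\medskip\noindent\emph{Penalties.}
Create a vertex for each variable and a vertex $o$ for the constant $0$. The value of a variable is its potential minus $x_o$. For the inequality of row $k$, add a new vertex $p'$ and the penalty
\[
\tfrac12(x_{p'}-x_{p^+}+\mathsf b_k)^2+\tfrac12\max\{0,x_{p'}-x_{p^-}\}^2 .
\]
This is a battery and a directed edge.

For a constraint $t=[p,q]$, let $v_i=p$, $v_j=q$, and $v_l=t$ for all other $l\in[r]$. Since $\one^\top g=0$,
\[
\sum_lg_lx_{v_l}=(g_i+g_j)([x_p,x_q]-x_t).
\]
Let $M=2\mathsf nU^2$ and $c=-M\sum_l l\,g_l=M\sum_lF([l])\ge1$. Add $r$ new vertices, with potentials $x'_1,\dots,x'_r$, and the penalty
\[
\frac12\sum_{l=1}^r(x'_l-x_{v_l}+lM)^2+\frac12\bigl(\widehat F(x')-c\bigr)^2+c\bigl(\widehat F(x')-\ip{g}{x'}\bigr).
\]
All its terms are nonnegative. The last two add up to $\frac12\widehat F(x')^2-c\ip{g}{x'}+\frac12c^2$, which is an $F$-hyperedge, a demand, and a constant. So the total penalty equals $\cP(x)+C_0$ for a Poisson instance of the stated kind, with $C_0\le(\mathsf nU)^{O(1)}$.

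\medskip\noindent\emph{Correctness.}
At the promised solution, set every battery term to zero. Then $x'_l=x_{v_l}-lM$ is nonincreasing in $l$, so $\widehat F(x')=\ip{g}{x'}=c$. All penalties vanish, and hence $\OPT=-C_0$.

Conversely, suppose the total penalty is at most $\zeta^2/2$, where $\zeta\le1$. Then $|\ip{g}{x'}-c|\le2\zeta$ and $|x'_l-x_{v_l}+lM|\le\zeta$ for each average. So every average, and likewise every inequality, is violated by $O(\zeta)$. It suffices to take $\zeta$ to be a small constant multiple of $1/(\mathsf nU^2)$.
\end{proof}

For example, the cardinality-based cut function $F(X)=\min\{|X|,4-|X|\}$ on four vertices has the greedy vector $(1,1,-1,-1)$. Extending Theorem~\ref{thm:directed} to this one hyperedge type would solve all polynomially bounded linear programs, to inverse-polynomial error, in nearly linear time.

\end{document}
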